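\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of non-degeneracy]{A short proof of non-degeneracy for a class of quasilinear elliptic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we give a short proof of a theorem of Asselle, Cingolani and Starostka: for functionals of $p$-area type on $W^{1,p}_0(\Omega)$, a critical point of class $C^1(\overline\Omega)$ with injective second differential is non-degenerate in the sense required by Morse homology. We divide the derivative along the linear flow by a suitable nonlinear energy and compute the limit of the quotient. The argument needs no convexity estimate near the critical point, treats all $p>2$ at once, and allows critical growth. An example shows that the regularity of the critical point, on which the original proof also rests, cannot be omitted.
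\end{abstract}

\maketitle

\section{Introduction}

Fix $p>2$ and a bounded open set $\Omega\subset\R^n$, $n\geq 2$, with $C^1$-boundary. On the space $X:=W^{1,p}_0(\Omega)$, normed by $\|u\|:=\|\nabla u\|_p$, we study the functional
\begin{equation}\label{eq:f}
f(u):=\int_\Omega \Psi(\nabla u)\,\dd x-\int_\Omega G(x,u)\,\dd x,\qquad G(x,s):=\int_0^s g(x,t)\,\dd t.
\end{equation}
Here $\Psi\in C^2(\R^n)$ vanishes at the origin together with its gradient, and $g$ is measurable in $x$ and, for a.e.\ $x$, of class $C^1$ in $s$. For $f$ to be defined, it is understood that $g(\cdot,0)$ acts on $X$ as a bounded functional. Let $p^*:=np/(n-p)$ if $p<n$, and $p^*:=+\infty$ otherwise. The structural hypotheses are the following.

\begin{itemize}
\item[$(\Psi)$] For some $\kappa,\mu_1,\mu_2>0$, both $\Psi-\mu_1\Psi_\kappa$ and $\mu_2\Psi_\kappa-\Psi$ are convex, where $\Psi_\kappa(\xi):=\frac1p\big[(\kappa^2+|\xi|^2)^{p/2}-\kappa^p\big]$.
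\item[$(g)$] For some $c>0$ and $0\leq q<p^*-2$, the bound $|\partial_s g(x,s)|\leq c(1+|s|^q)$ holds for a.e.\ $x\in\Omega$ and all $s\in\R$.
\end{itemize}
Then $f$ is of class $C^2$, and its critical points are the weak solutions of
\[
-\dv\big[\nabla\Psi(\nabla u)\big]=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]

Since $X$ is not isomorphic to $X^*$, the second differential of $f$ is never invertible, and Morse theory calls for a different notion of non-degeneracy. Cingolani and Vannella \cite{CV}, and later Cingolani, Degiovanni and Vannella \cite{CDV}, showed that a critical point at which the linearized equation has only the trivial solution is isolated, and they computed its critical groups. To build a Morse complex, Asselle and Starostka \cite{AS} and Asselle, Cingolani and Starostka \cite{ACS} work with the following dynamical notion, modelled on \cite{AM}.

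\begin{dfn}\label{def:nondeg}
A critical point $\bar u$ of $f$ is \emph{non-degenerate} if there is a bounded linear operator $L:X\to X$, with spectrum disjoint from $i\R$, such that near $\bar u$ the functional $f$ decreases strictly along the non-constant orbits $t\mapsto \bar u+e^{tL}v$.
\end{dfn}

Our purpose is to give a simpler proof of the main result of \cite{ACS}.

\begin{thm}[{\cite[Theorem 1.2]{ACS}}]\label{thm:main}
Assume $(\Psi)$ and $(g)$, and let $\bar u\in C^1(\overline\Omega)$ be a critical point of $f$. If $\dd^2f(\bar u):X\to X^*$ is injective, then $\bar u$ is non-degenerate.
\end{thm}

In \cite{ACS} the property $\bar u\in C^1(\overline\Omega)$ does not appear in the statement, but is quoted from elliptic regularity as the first step of the proof. It holds for every critical point when $g(\cdot,0)$ is bounded and $\partial\Omega$ is of class $C^{1,\alpha}$, see \cite[Theorems 3.1 and 3.2]{CDV}. We display it because it does not follow from $(\Psi)$ and $(g)$ alone, and because the statement becomes false if it is left out. This is shown in Section \ref{sec:example}, which plays no role in the proof.

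The earlier proofs split $X=X^-\oplus X^+$ according to the sign of $\dd^2f(\bar u)$ and then bound $\dd^2f(\bar u+v)$ from below on $X^+$. For $p>n$ this form stays positive, as one sees by a compactness argument based on Ioffe's semicontinuity theorem \cite[Lemma 2.4]{AS}. The recent work \cite{ACS2} on strongly indefinite systems takes the same route, again for exponents above the dimension. For $p\leq n$ and large $q$, however, the term $\int|v|^qz^2$ is not controlled by the $W^{1,2}$-norm of $z$. The remedy in \cite[Lemma 3.5]{ACS} is to subtract an auxiliary functional from $f$, to prove a convexity property of the difference by adapting a lemma from \cite{CV}, and to estimate the second differential of the auxiliary functional term by term.

We need none of these steps. Keeping the operator $L=(\mathrm{id}_{X^-},-\mathrm{id}_{X^+})$ of \cite{AS,ACS}, we divide $\dd f(\bar u+v)[Lv]$ by
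\begin{equation}\label{eq:E}
E(v):=\int_\Omega\big(\nabla\Psi(\nabla\bar u+\nabla v)-\nabla\Psi(\nabla\bar u)\big)\cdot\nabla v\,\dd x
\end{equation}
and let $v\to0$. This normalization turns the leading term into the constant $-1$. Moreover, $E(v)$ dominates $\|v\|^p$, so that the fast growing part of $g$ disappears after one use of the H\"older and Sobolev inequalities. What remains converges, along subsequences, to an explicit negative number. Section \ref{sec:linear} contains the standard linear preliminaries, and the limit is computed in Section \ref{sec:limit}. As a byproduct we obtain a quantitative statement, Theorem \ref{thm:general}, which holds on arbitrary bounded open sets and for critical growth. The abstract passage from non-degeneracy to Morse homology is described in \cite[Section 2]{ACS} and is not revisited here.

The ingredients have a history. Normalizing a sequence of variations and passing to a weak limit is the indirect method of McShane \cite{McS} and Hestenes \cite{Hes} for proving local minimality. For energies with $p$-growth, a closely related normalization by a nonlinear weighted energy was used by Figalli and Zhang \cite[Proposition 3.8]{FZ} in their work on the stability of the Sobolev inequality; see \cite{LZ} for a version concerning critical points. The idea of absorbing higher powers into $\|v\|^p$ is already behind the auxiliary functional of \cite{ACS}. Our contribution is the observation that the normalization \eqref{eq:E} yields the Lyapunov property directly.

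\section{Injectivity and the splitting}\label{sec:linear}

Let $\bar u\in L^\infty(\Omega)$ be a critical point of $f$. We write $\lesssim$, $\gtrsim$, $\simeq$ for inequalities up to positive constants depending only on the data and on $\bar u$. For $v\in X$ define
\[
A_v:=\int_0^1\Psi''(\nabla\bar u+t\nabla v)\,\dd t,\qquad b_v:=\int_0^1\partial_sg(\cdot,\bar u+tv)\,\dd t .
\]
Since $\dd f(\bar u)=0$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:df}
\dd f(\bar u+v)[z]=\int_\Omega\big(A_v\nabla v\cdot\nabla z-b_v\,vz\big)\,\dd x,\qquad\forall v,z\in X.
\end{equation}
Fix a finite exponent $r>p$ with $q+2\leq r\leq p^*$. Then $X\hookrightarrow L^r(\Omega)$, and almost everywhere
\begin{equation}\label{eq:bounds}
A_v\simeq(1+|\nabla\bar u|+|\nabla v|)^{p-2}\,I,\qquad |b_v|\lesssim 1+|v|^{r-2}.
\end{equation}
The second bound follows from $(g)$, as $\bar u$ is bounded. For the first one, $(\Psi)$ gives $\Psi''(\xi)\simeq(1+|\xi|)^{p-2}I$, and it remains to note that
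\[
|\xi+t\eta|\geq\tfrac12\max\{|\xi|,|\xi+\eta|\}\geq\tfrac16(|\xi|+|\eta|)
\]
for all $t$ in one of the intervals $[0,\frac14]$, $[\frac34,1]$.

As in \cite{CV,AS,ACS}, we extend $\dd^2f(\bar u)$ to a Hilbert space. The functions $w\in W^{1,2}_0(\Omega)$ with $A_0^{1/2}\nabla w\in L^2$ form a Hilbert space under
\[
\langle w,z\rangle_\HH:=\int_\Omega A_0\nabla w\cdot\nabla z\,\dd x,
\]
and $X$ embeds continuously into it by H\"older's inequality. Let $\HH$ be the closure of $X$. Then $\HH$ embeds continuously into $W^{1,2}_0(\Omega)$, hence compactly into $L^2(\Omega)$, and $\dd^2f(\bar u)$ is the restriction to $X$ of the bounded symmetric form
\[
Q(w,z):=\langle w,z\rangle_\HH-\int_\Omega b_0\,wz\,\dd x,\qquad w,z\in\HH .
\]
We set $\ker Q:=\{w\in\HH : Q(w,\cdot)=0\}$. The $C^1$-regularity of $\bar u$ and of $\partial\Omega$ enters only in the next lemma.

\begin{lem}\label{lem:kernel}
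Under the assumptions of Theorem \ref{thm:main}, $\ker Q=\{0\}$.
\end{lem}

\begin{proof}
The symmetric matrix $A_0$ is continuous and positive definite on $\overline\Omega$, and $\partial\Omega$ is of class $C^1$. Under these conditions the linear $L^s$-theory \cite{AQ,By} states that
\[
-\dv(A_0\nabla\,\cdot\,):W^{1,s}_0(\Omega)\to W^{-1,s}(\Omega)
\]
is an isomorphism for every $s\in[2,+\infty)$. Any $w\in\ker Q$ solves $-\dv(A_0\nabla w)=b_0w$. If $w\in W^{1,s}_0$ with $2\leq s<p$, then $b_0w\in L^s\subset W^{-1,\sigma}$, where $\frac1\sigma=\max\{\frac1s-\frac1n,\frac1p\}$, and therefore $w\in W^{1,\sigma}_0$. Starting from $s=2$, we reach $w\in X$ in finitely many steps. Injectivity of $\dd^2f(\bar u)$ now gives $w=0$.
\end{proof}

\begin{lem}\label{lem:splitting}
If $\ker Q=\{0\}$, there is a $Q$-orthogonal splitting $\HH=X^-\oplus\HH^+$ into closed subspaces such that $X^-$ is finite dimensional and contained in $X$, and $Q$ is negative definite on $X^-$ and positive definite on $\HH^+$.
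\end{lem}

\begin{proof}
As $Q$ is a compact perturbation of the scalar product, the subspaces on which it is negative definite have bounded dimension. Choose one, $X^-$, of maximal dimension. Since $X$ is dense, a small perturbation of a basis achieves $X^-\subset X$. Let $\HH^+$ be the $Q$-orthogonal complement. By maximality $Q\geq0$ on $\HH^+$. If $w\in\HH^+$ and $Q(w,w)=0$, then by the Cauchy--Schwarz inequality $Q(w,\cdot)$ vanishes on $\HH^+$, hence on $\HH$, and so $w=0$.
\end{proof}

We write $w=w^-+w^+$ accordingly and define
\begin{equation}\label{eq:L}
Lw:=w^--w^+=2w^--w .
\end{equation}
The projection $w\mapsto w^-$ is a bounded operator of finite rank from $\HH$ to $X$. Hence $L$ restricts to a bounded operator on $X$, whose spectrum lies in $\{\pm1\}$ because $L^2=\mathrm{id}$.

\section{Rescaling and non-degeneracy}\label{sec:limit}

\begin{thm}\label{thm:general}
Let $\Omega$ be any bounded open set. Assume $(\Psi)$ and $(g)$, where $q=p^*-2$ is also allowed if $p<n$. Let $\bar u\in L^\infty(\Omega)$ be a critical point of $f$ with $\ker Q=\{0\}$, and let $L$ be given by \eqref{eq:L}. Then there exist $\gamma,\delta>0$ such that
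\begin{equation}\label{eq:lyapunov}
\dd f(\bar u+v)[Lv]\leq-\gamma\big(\|v\|_\HH^2+\|v\|^p\big),\qquad\forall\,\|v\|<\delta .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:kernel}, Theorem \ref{thm:general} applies. The left-hand side of \eqref{eq:lyapunov} is the derivative of $f$ along the flow of $L$ at the point $\bar u+v$, and it is negative for $0<\|v\|<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:bounds}, the energy \eqref{eq:E} satisfies
\begin{equation}\label{eq:coercive}
E(v)=\int_\Omega A_v\nabla v\cdot\nabla v\,\dd x\gtrsim\|v\|_\HH^2+\|v\|^p .
\end{equation}
It is therefore enough to show that every sequence $v_k\to0$ in $X$, $v_k\neq0$, has a subsequence along which $\dd f(\bar u+v_k)[Lv_k]/E(v_k)$ tends to a negative limit. For $k\geq 1$ put
\[
w_k:=v_k/\sqrt{E(v_k)},\qquad A_k:=A_{v_k},\qquad b_k:=b_{v_k}.
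\]
From \eqref{eq:df} and \eqref{eq:L} we obtain
\begin{equation}\label{eq:quotient}
\frac{\dd f(\bar u+v_k)[Lv_k]}{E(v_k)}=-1+2\int_\Omega A_k\nabla w_k\cdot\nabla w_k^-\,\dd x-\int_\Omega b_k\,w_k\,Lw_k\,\dd x .
\end{equation}
By \eqref{eq:coercive}, after passing to a subsequence we have $w_k\rightharpoonup w$ in $\HH$. Consequently $w_k\to w$ in $L^2$ and $w_k^-\to w^-$ in $X$. We may also assume that $v_k$ and $\nabla v_k$ tend to zero a.e., and that the $|\nabla v_k|$ are dominated by a fixed $L^p$-function. In particular $A_k\to A_0$ and $b_k\to b_0$ a.e.

\medskip
\textbf{Claim 1.} $\|w\|_\HH\leq1$ and $\displaystyle\int_\Omega A_k\nabla w_k\cdot\nabla w_k^-\,\dd x\to\langle w,w^-\rangle_\HH$.

\smallskip\noindent
By \eqref{eq:bounds} and dominated convergence, $A_k^{1/2}\to A_0^{1/2}$ in $L^{2p/(p-2)}$, and thus in $L^2$. Since $\nabla w_k\rightharpoonup\nabla w$ in $L^2$, the fields $A_k^{1/2}\nabla w_k$ converge to $A_0^{1/2}\nabla w$ when tested against bounded fields. They are unit vectors in $L^2$ by the definition of $w_k$, so
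\[
A_k^{1/2}\nabla w_k\rightharpoonup A_0^{1/2}\nabla w\ \text{ in }L^2,\qquad\text{and}\qquad\|w\|_\HH\leq1 .
\]
On the other hand, H\"older's inequality shows that $A_k^{1/2}\nabla w_k^-\to A_0^{1/2}\nabla w^-$ strongly in $L^2$. Taking the scalar product of the two sequences proves the claim.

\medskip
\textbf{Claim 2.} $\displaystyle\int_\Omega b_k\,w_k\,Lw_k\,\dd x\to\int_\Omega b_0\,w\,Lw\,\dd x$.

\smallskip\noindent
The functions $b_k\mathbf 1_{\{|v_k|\leq1\}}$ are uniformly bounded and tend to $b_0$ a.e., while $w_k\,Lw_k\to w\,Lw$ in $L^1$. Hence the integral over $\{|v_k|\leq1\}$ has the asserted limit. For the remaining part we use \eqref{eq:bounds}, then the H\"older and Sobolev inequalities, and finally \eqref{eq:coercive}:
\[
\int_{\{|v_k|>1\}}|b_k\,w_k\,Lw_k|\,\dd x\lesssim\int_\Omega\frac{|v_k|^{r-1}|Lv_k|}{E(v_k)}\,\dd x\lesssim\frac{\|v_k\|^r}{E(v_k)}\lesssim\|v_k\|^{r-p}\to0 .
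\]

\medskip
Since $2w^-=w+Lw$, the two claims show that \eqref{eq:quotient} converges to
\[
-1+\|w\|_\HH^2+Q(w,Lw)=-\big(1-\|w\|_\HH^2\big)+Q(w^-,w^-)-Q(w^+,w^+).
\]
If $w=0$, this equals $-1$. If $w\neq0$, it is negative by Lemma \ref{lem:splitting} and the bound $\|w\|_\HH\leq1$.
\end{proof}

\begin{rmk}
If $g(\cdot,0)$ is bounded, then all critical points are bounded, however irregular $\partial\Omega$ may be \cite[Theorem 3.1]{CDV}. Theorem \ref{thm:general} then gives non-degeneracy also at critical points outside $C^1(\overline\Omega)$, which the proof in \cite{ACS} does not cover. At such points we require injectivity on $\HH$, and we do not claim that injectivity on $X$ suffices.
\end{rmk}

\section{The regularity assumption}\label{sec:example}

We close by showing that Theorem \ref{thm:main} fails for critical points which are merely Lipschitz. The idea is to arrange that the linearized equation is the one in Meyers' classical example \cite{Me}.

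\begin{prop}
Let $\Omega\subset\R^2$ be the unit disc, $p=8$, and $\Psi(\xi)=\frac12|\xi|^2+\frac18|\xi|^8$. There exists $g$ satisfying $(g)$ such that $\bar u(x):=1-|x|$ is a critical point of $f$ and $\dd^2f(\bar u):X\to X^*$ is injective, but $\bar u$ does not satisfy Definition \ref{def:nondeg}.
\end{prop}

\begin{proof}
In polar coordinates $(\rho,\theta)$ we have $-\dv[\nabla\Psi(\nabla\bar u)]=2/\rho$ and
\[
\dv(A_0\nabla w)=8\big(w_{\rho\rho}+\rho^{-1}w_\rho\big)+2\rho^{-2}w_{\theta\theta}.
\]
On the punctured disc this operator annihilates the positive functions $1+\sqrt\rho\cos\theta$ and $-\log\rho$. Using a radial cut-off, we glue them to a positive function $w$ which equals the first near the origin and the second near $\partial\Omega$. Since $|\nabla w|\simeq\rho^{-1/2}$ near the origin, $w$ belongs to $\HH=W^{1,2}_0(\Omega)$ but not to $X$. The function $b:=-\dv(A_0\nabla w)/w$ is smooth with compact support in $\Omega\setminus\{0\}$. Set
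\[
g(x,s):=\frac2{|x|}+b(x)\big(s-\bar u(x)\big)+\frac52\,|s-\bar u(x)|^{1/2}\big(s-\bar u(x)\big).
\]
Then $(g)$ holds with $q=\frac12$, $g(\cdot,0)\in L^1\subset X^*$, $\bar u$ is a critical point, and $b_0=b$. Moreover $w\in\ker Q$, because the integral of $|\nabla w|$ over small circles around the origin tends to zero.

\medskip
\textbf{Claim 1.} $Q(v,v)>0$ for all $v\in X\setminus\{0\}$. In particular, $\dd^2f(\bar u)$ is injective.

\smallskip\noindent
For $v\in C^\infty_c(\Omega)$, the relation $Q(w,v^2/w)=0$ gives Jacobi's identity
\[
Q(v,v)=\int_\Omega w^2A_0\nabla(v/w)\cdot\nabla(v/w)\,\dd x .
\]
By Fatou's lemma, the inequality ``$\geq$'' persists for all $v\in X$. The right-hand side vanishes only on multiples of $w$, and $w\notin X$.

\medskip
\textbf{Claim 2.} $\bar u$ is not a local minimum of $f$.

\smallskip\noindent
Expanding the polynomial $\Psi$, we find
\[
f(\bar u+v)-f(\bar u)\leq\frac12Q(v,v)+C\int_\Omega\big(|\nabla v|^3+|\nabla v|^8\big)\,\dd x-\int_\Omega|v|^{5/2}\,\dd x .
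\]
For small $\epsilon>0$, let $w_\epsilon\in X$ equal $1+x_1/\epsilon$ on $\{\rho<\epsilon^2\}$ and $w$ elsewhere. Then $|\nabla w_\epsilon|\lesssim\min\{\epsilon^{-1},\rho^{-1/2}\}$ and $Q(w_\epsilon,w_\epsilon)=Q(w_\epsilon-w,w_\epsilon-w)\lesssim\epsilon^2$. Thus $v_\epsilon:=\epsilon w_\epsilon$ satisfies
\[
Q(v_\epsilon,v_\epsilon)\lesssim\epsilon^4,\qquad\int_\Omega|\nabla v_\epsilon|^8\,\dd x\lesssim\int_\Omega|\nabla v_\epsilon|^3\,\dd x\lesssim\epsilon^3,\qquad\int_\Omega|v_\epsilon|^{5/2}\,\dd x\gtrsim\epsilon^{5/2}.
\]
It follows that $v_\epsilon\to0$ in $X$ and that $f(\bar u+v_\epsilon)<f(\bar u)$ for small $\epsilon$.

\medskip
Suppose now that $L$ is any operator as in Definition \ref{def:nondeg}. If its unstable subspace contained some $v\neq0$, following the flow backwards would give $f(\bar u+\tau v)<f(\bar u)$ for all small $\tau>0$, contrary to Claim 1. Hence $e^{tL}\to0$ in norm as $t\to+\infty$. Following the flow forwards then shows that $\bar u$ is a local minimum, contrary to Claim 2.
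\end{proof}

\end{document}
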